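# Pseudoconvex Runge domains and Dolbeault cohomology: a short proof by representing measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent-Thiébaut and Shaw characterized the pseudoconvex Runge domains of a Stein manifold by Dolbeault cohomology. We give a short proof of their theorem. The hard implication follows by applying an elementary division lemma to a representing measure. The same lemma proves their $L^2$ version.

## 1. The theorem

Let $X$ be a Stein manifold of dimension $n\ge2$, and let $D\Subset X$ be a domain. We call $D$ *Runge* if $\mathcal O(X)$ is dense in $\mathcal O(D)$ for uniform convergence on compact sets. For an open set $Y\subset X$, we write $H^q_c(Y)=H^{n,q}_c(Y)$ for the $\bar\partial$-cohomology of the complex $\mathcal D^{n,\bullet}(Y)$ of smooth compactly supported forms.

On a neighbourhood $V$ of $X\setminus D$, let $\Phi$ be the family of closed sets $S\subset V$ such that $S\cup\overline D$ is compact. Thus a form on $V$ has support in $\Phi$ exactly when it vanishes outside a compact subset of $X$. The statement $H^{n,q}_\Phi(X\setminus D)=0$ means that every smooth $\bar\partial$-closed $(n,q)$-form near $X\setminus D$ with support in $\Phi$ has, on a possibly smaller neighbourhood, a smooth $\bar\partial$-primitive with support in $\Phi$.

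**Theorem 1** (Laurent-Thiébaut and Shaw [LS, Theorem 0.1]). *If $X\setminus D$ is connected, the following are equivalent.*

(i) *$D$ is pseudoconvex and Runge.*

(ii) *$H^q_c(D)=0$ for $2\le q\le n-1$, and the natural map $j:H^n_c(D)\to H^n_c(X)$ is injective.*

(iii) *$H^{n,q}_\Phi(X\setminus D)=0$ for $1\le q\le n-1$.*

### Previous work

The only earlier proof I know is the one in [LS, §§1.1–1.2]. To obtain pseudoconvexity from (ii), it shows that $H^n_c(D)$ is Hausdorff and then quotes a characterization of pseudoconvexity by compactly supported cohomology. That characterization rests on two results:

- Serre duality on a domain not yet known to be Stein, including the transfer of the Hausdorff property between a complex and its dual (see [FLS, §2]);
- the Serre–Laufer theorem that $H^{0,q}(D)=0$ for $1\le q\le n-1$ forces $D$ to be Stein (see [Lau]).

To treat (iii), the proof passes through the cohomology of $X\setminus D$ without support conditions. This uses a vanishing and separation theorem for the exterior of a strictly pseudoconvex domain [LT].

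Related criteria use all coherent sheaves [CJ] or mixed boundary problems [LS2].

### What is new

The theorems are those of [LS]; the contribution is the proof. We show directly that (ii) forces the $\mathcal O(X)$-hull of every compact subset of $D$ to lie in $D$. A point of the hull outside $D$ would have a representing measure that is $\bar\partial$-exact and has total mass $1$, which is impossible.

This removes all three results quoted above. No cohomology group is given a topology, and duality is used only on manifolds already known to be Stein. Condition (iii) is read off from a single exact sequence.

The tools themselves are classical. The Koszul complex was used for division problems by Hörmander [H2], and a related induction underlies Laufer's argument. The Hahn–Banach approach to approximation in Step 2 follows [M] and [LS].

## 2. Textbook input

An open subset of a Stein manifold is pseudoconvex if and only if it is Stein [H3, Theorem 5.2.10], [DG]. Apart from this, Theorem 1 needs two standard facts.

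**(A) Dolbeault's theorem** [S]. The inclusion of $\mathcal D^{n,\bullet}(Y)$ into the complex of compactly supported $(n,\bullet)$-currents on $Y$ induces an isomorphism in cohomology. It commutes with extension by zero.

**(B) Theorem B** [H3, Corollary 5.2.6]. On a Stein manifold, every smooth $\bar\partial$-closed $(0,q)$-form with $q\ge1$ has a smooth $\bar\partial$-primitive.

We recall their usual consequence, due to Serre [S]. For any open $Y\subset X$, pairing currents with holomorphic functions defines a map to the continuous dual,
$$\rho_Y:H^n_c(Y)\to\mathcal O(Y)'.$$
It is onto, because by Hahn–Banach every continuous functional on $\mathcal O(Y)$ extends to $C^\infty(Y)$.

If $Y$ is Stein, (B) says that
$$0\to\mathcal O(Y)\to C^\infty_{0,0}(Y)\to\dots\to C^\infty_{0,n}(Y)\to0$$
is an exact sequence of Fréchet spaces. Its transpose is exact by the open mapping and Hahn–Banach theorems. By (A), this means:
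$$Y\text{ Stein}\quad\Longrightarrow\quad H^q_c(Y)=0\text{ for }q<n,\ \text{ and }\rho_Y\text{ is bijective}.\tag{1}$$

## 3. Proof of Theorem 1

**Division lemma.** *Let $f_1,\dots,f_m$ be holomorphic functions without common zero on an open set $W\subset X$. Let $C^\bullet$ be a $\bar\partial$-complex of $(n,\bullet)$-currents on $W$, stable under multiplication by smooth functions, with $H^q(C^\bullet)=0$ for $0\le q<n$. If $\mu\in C^n$ and every $f_k\mu$ is exact in $C^\bullet$, then $\mu$ is exact in $C^\bullet$.*

*Proof.* Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_m$, and let $\bar\partial$ act on the first factor of $C^\bullet\otimes\Lambda$. Put
$$F(u\otimes\omega)=\sum_k f_ku\otimes(e_k\wedge\omega),\qquad G(u\otimes\omega)=\sum_k\frac{\bar f_k}{|f|^2}\,u\otimes\iota_k\omega,$$
where $\iota_k$ is contraction with the $k$-th dual basis vector. Then $F^2=0$, $F\bar\partial=\bar\partial F$ and $FG+GF=\mathrm{id}$. In particular $\ker F=\operatorname{im}F$.

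We claim, for $0\le q\le n$:

> If $u\in C^q\otimes\Lambda$ and $Fu$ is $\bar\partial$-exact, then $u=\bar\partial v+Fw$ for some $v\in C^{q-1}\otimes\Lambda$ and $w\in C^q\otimes\Lambda$.

For $q=0$, exact means zero, so $u\in\ker F=\operatorname{im}F$.

For $q\ge1$, write $Fu=\bar\partial u'$. Then $\bar\partial Fu'=F^2u=0$, so $Fu'$ is exact, since $q-1<n$. By induction $u'=\bar\partial v'+Fw'$. Hence $Fu=F\bar\partial w'$, so $u-\bar\partial w'\in\ker F=\operatorname{im}F$. This proves the claim.

Apply the claim to $u=\mu\otimes1$ and take $\Lambda^0$-components. That of $Fw$ is zero, so $\mu$ is exact. ∎

### Step 1. (ii) ⇔ (iii), and $H^0_c(D)=H^1_c(D)=0$

Let $Q^\bullet=\mathcal D^{n,\bullet}(X)/\mathcal D^{n,\bullet}(D)$. A compactly supported form on $X$ is zero in $Q^\bullet$ exactly when it vanishes near $X\setminus D$. Also, multiplying by a cutoff function shows that every form with support in $\Phi$ agrees near $X\setminus D$ with a compactly supported form on $X$. So $Q^\bullet$ is the complex of germs along $X\setminus D$ of forms with support in $\Phi$, and (iii) says that $H^q(Q^\bullet)=0$ for $1\le q\le n-1$.

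By (1) for $X$, the long exact sequence of the quotient gives
$$H^q(Q^\bullet)\cong H^{q+1}_c(D)\quad(0\le q\le n-2),\qquad H^{n-1}(Q^\bullet)\cong\ker j.$$
This proves (ii) ⇔ (iii).

Since $X\setminus D$ is connected and noncompact, the identity theorem gives $H^0(Q^\bullet)=0$. Hence $H^1_c(D)=0$. The identity theorem also gives $H^0_c(D)=0$.

### Step 2. (i) implies (ii), and (ii) implies that $D$ is Runge

Let $r:\mathcal O(D)'\to\mathcal O(X)'$ be the transpose of restriction. By Hahn–Banach, $D$ is Runge if and only if $r$ is injective. We have $\rho_X\circ j=r\circ\rho_D$, with $\rho_X$ bijective and $\rho_D$ onto. Therefore
$$j\text{ is injective}\iff\rho_D\text{ is injective and }D\text{ is Runge}.\tag{2}$$
So (ii) implies that $D$ is Runge. If (i) holds, then (1) for $Y=D$ and (2) give (ii).

### Step 3. (ii) implies that $D$ is pseudoconvex

Let $K\subset D$ be compact. Its hull
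$$\widehat K=\{a\in X:\ |h(a)|\le\sup\nolimits_K|h|\ \text{ for all }h\in\mathcal O(X)\}$$
is compact and contains the $\mathcal O(D)$-hull of $K$. It suffices to show that $\widehat K\subset D$, for then $D$ is holomorphically convex, hence Stein.

Suppose $a\in\widehat K\setminus D$. By Hahn–Banach there is a measure $\mu$ on $K$ with
$$\langle\mu,h\rangle=h(a)\qquad(h\in\mathcal O(X)).$$
We regard $\mu$ as a compactly supported $(n,n)$-current on $D$.

Choose $f_1,\dots,f_m\in\mathcal O(X)$ that vanish at $a$ and have no common zero on $\overline D\setminus\{a\}$. They exist by the definition of a Stein manifold: take $n$ functions that are coordinates centred at $a$ on an open set $U\ni a$, and finitely many more that separate $a$ from the points of the compact set $\overline D\setminus U$.

For every $h\in\mathcal O(X)$,
$$\langle f_k\mu,h\rangle=f_k(a)h(a)=0.$$
Since $\rho_X\circ j$ is injective, each $f_k\mu$ is exact in the complex of compactly supported currents on $D$. By (ii), Step 1 and (A), this complex has no cohomology in degrees less than $n$. The division lemma, with $W=D$, gives $\mu=\bar\partial v$ with $v$ compactly supported. Then
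$$1=\langle\mu,1\rangle=\langle\bar\partial v,1\rangle=0,$$
a contradiction. This proves Theorem 1. ∎

**Remark.** The proof applies to any open set $D\subset X$ whose complement has no compact component, if "support in $\Phi$" is read as "vanishing outside a compact subset of $X$". In Step 3, take $f=\psi-\psi(a)$ for a holomorphic embedding $\psi:X\to\mathbb C^m$.

## 4. The $L^2$ version

This section is not needed for Theorem 1. It shows that the same lemma proves the other three-way characterization in [LS]. The original proof quotes the converse of Hörmander's $L^2$ theorem [FLS, Theorem 5.1], which we do not need.

Assume that $D$ has Lipschitz boundary, and put $\Omega=X\setminus\overline D$ and $A^2(D)=\mathcal O(D)\cap L^2(D)$. Let $H^{n,q}_{\overline D,L^2}(X)$ be the cohomology of the complex
$$\mathcal L^q=\{u\in L^2_{n,q}(X):\ \operatorname{supp}u\subset\overline D,\ \bar\partial u\in L^2\}.$$
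The statement $H^{n,q}_{\Phi,W^1}(X\setminus D)=0$ means that every closed $(n,q)$-form in $W^1(\Omega)$ that vanishes outside a compact subset of $X$ has a primitive in $W^1(\Omega)$ that also vanishes outside a compact subset of $X$.

**Theorem 2** ([LS, Theorem 0.4]). *If $D$ has Lipschitz boundary and $X\setminus D$ is connected, the following are equivalent.*

(i) *$D$ is pseudoconvex and $\mathcal O(X)$ is dense in $A^2(D)$.*

(ii) *$H^q(\mathcal L^\bullet)=0$ for $2\le q\le n-1$, and $H^n(\mathcal L^\bullet)\to H^n_c(X)$ is injective.*

(iii) *$H^{n,q}_{\Phi,W^1}(X\setminus D)=0$ for $1\le q\le n-1$.*

We use three more standard facts, all of which are also used in [LS].

**(A′)** A compactly supported $L^2$ form whose class in $H^q_c(X)$ is zero has a compactly supported $W^1$ primitive. This is Dolbeault's theorem for the fine resolution by $(n,k)$-forms with coefficients in $W^{q-k}_{\rm loc}$.

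**(B′)** If $D\Subset X$ is pseudoconvex, every closed $L^2$ form on $D$ of type $(0,q)$, $q\ge1$, has an $L^2$ primitive ([H1]; for manifolds, [De, VIII.6]).

**(C)** For Lipschitz $D$, restrictions of smooth forms on $X$ are dense, in the graph norm, in the maximal domain of $\bar\partial$ in $L^2(D)$ (Friedrichs' lemma [CS, Lemma 4.3.2]). Also, $W^1$ forms on $\Omega$ extend to $W^1$ forms on $X$ (Calderón's extension theorem).

*Proof of Theorem 2.*

**Step 1.** As in [LS, Proposition 2.14], for $0\le q\le n-1$ we have
$$H^{n,q}_{\Phi,W^1}(X\setminus D)=0\iff H^{q+1}(\mathcal L^\bullet)\to H^{q+1}_c(X)\text{ is injective}.\tag{3}$$
Here is the proof; forms of degree $-1$ are zero.

Assume the left side, and let $\alpha\in\mathcal L^{q+1}$ represent zero in $H_c^{q+1}(X)$. By (A′), $\alpha=\bar\partial\beta$ with $\beta\in W^1$ compactly supported. On $\Omega$ the form $\beta$ is closed, so $\beta=\bar\partial\gamma$ there. Extend $\gamma$ by (C). Then $\beta-\bar\partial\gamma\in\mathcal L^q$ is a primitive of $\alpha$.

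Assume the right side, and let $\beta\in W^1_{n,q}(\Omega)$ be closed and vanish outside a compact subset of $X$. Extend $\beta$ by (C). Then $\bar\partial\beta\in\mathcal L^{q+1}$, and injectivity gives $u\in\mathcal L^q$ with $\bar\partial u=\bar\partial\beta$. By (1) and (A′), $\beta-u=\bar\partial\gamma$ with $\gamma\in W^1$ compactly supported. Thus $\beta=\bar\partial\gamma$ on $\Omega$.

Now (1) and (3) give (ii) ⇔ (iii). The set $\Omega$ is connected, being the interior of the connected manifold with boundary $X\setminus D$. So the left side of (3) holds for $q=0$ by the identity theorem, and $H^1(\mathcal L^\bullet)=0$. The identity theorem also gives $H^0(\mathcal L^\bullet)=0$.

**Step 2.** By the density in (C), $\mathcal L^\bullet$ is, up to signs, the transpose of the maximal $\bar\partial$-complex on $L^2_{0,\bullet}(D)$. So integration defines a surjection $\rho:H^n(\mathcal L^\bullet)\to A^2(D)'$. If $D$ is pseudoconvex, (B′) and the closed range theorem show that $\rho$ is bijective and that $H^q(\mathcal L^\bullet)=0$ for $q<n$.

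The argument for (2), with $A^2(D)$ in place of $\mathcal O(D)$, now shows that (i) implies (ii), and that (ii) implies the density of $\mathcal O(X)$ in $A^2(D)$.

**Step 3.** Assume (ii). Let $E$ be the set of points $b\in X$ at which evaluation on $\mathcal O(X)$ is bounded for the $L^2(D)$ norm. Each $b\in E$ is represented by some $\mu\in\mathcal L^n$.

Suppose $b\in E\setminus\overline D$. Choose $f_1,\dots,f_m\in\mathcal O(X)$ vanishing at $b$, without common zero on a neighbourhood $W$ of $\overline D$. Each $f_k\mu$ annihilates $\mathcal O(X)$, so it is exact in $\mathcal L^\bullet$ by (1) and (ii). The division lemma makes $\mu$ exact, contradicting $\int\mu=1$. Hence $E\subset\overline D$.

It remains to show that $\widehat K\subset\operatorname{int}E$ for every compact $K\subset D$. Then $\widehat K\subset\operatorname{int}\overline D=D$, so $D$ is Stein. In $\mathbb C^n$ this follows by translating $K$ slightly. In general we use flows.

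Let $a\in\widehat K$. By Cartan's Theorem A there are holomorphic vector fields $V_1,\dots,V_n$ on $X$ that form a basis at $a$. Let $\varphi_t$ be the time-one flow of $V_t=\sum t_iV_i$. Choose $\varepsilon>0$ and a compact set $K'\subset D$ such that, for $|t|<3\varepsilon$, the map $\varphi_t$ is defined on $K\cup\{a\}$, depends holomorphically on $t$, and sends $K$ into $K'$.

For $h\in\mathcal O(X)$, $|t|<\varepsilon$, $|s|\le2$ and $x\in K\cup\{a\}$, we have
$$h(\varphi_{st}(x))=\sum_{k\ge0}\frac{(V_t^kh)(x)}{k!}\,s^k.$$
Cauchy's inequalities give $|V_t^kh|/k!\le2^{-k}\sup_{K'}|h|$ on $K$. The same bound holds at $a$, because $V_t^kh\in\mathcal O(X)$. Summing at $s=1$ gives
$$|h(\varphi_t(a))|\le2\sup\nolimits_{K'}|h|\le C\|h\|_{L^2(D)}.$$
So $\varphi_t(a)\in E$ for $|t|<\varepsilon$. By the inverse function theorem, these points fill a neighbourhood of $a$. ∎
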